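# Large deviations for interacting symmetrised Brownian bridges, up to and beyond the Gross–Pitaevskii scale

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider $N$ Brownian bridges whose terminal points are a uniform random permutation of their initial points, and which repel each other through a pair potential $v_N\ge0$. For $v_N=0$, Adams and König proved a large deviations principle for the empirical path measure. We prove the principle for the interacting system, in every dimension and in the topology of setwise convergence. The potentials may have any shape and any strength from mean-field to Gross–Pitaevskii, hard cores included. We determine the initial distributions for which this holds. With periodic boundary conditions we also treat potentials that are stronger by a small power of $N$. There the gas becomes incompressible, and the rate function is the relative entropy restricted to path measures with constant density.

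## 1. Introduction and main results

### 1.1 Introduction

Fix $\beta>0$, $d\ge1$ and a probability measure $\mathfrak m$ on $\mathbb R^d$. Let $\mathbb P_{x,y}$ be the law on $\mathcal C=C([0,\beta];\mathbb R^d)$ of the Brownian bridge from $x$ to $y$. The subject of this paper is the measure

$$
\mathbb M_N(d\omega)=\exp\Big\{-\sum_{i<j}\int_0^\beta v_N(\omega^i_t-\omega^j_t)\,dt\Big\}\,
\frac1{N!}\sum_{\sigma\in\mathfrak S_N}\int\mathfrak m^{\otimes N}(dx)\prod_{i=1}^NG(\omega^i)\,\mathbb P_{x_i,x_{\sigma(i)}}(d\omega^i). \tag{1.1}
$$

The pair potential $v_N:\mathbb R^d\to[0,\infty]$ is even and measurable. The weight $G\ge0$ allows for traps. Measures of this form describe $N$ interacting bosons at temperature $1/\beta$. We study the large deviations of the empirical path measure $L_N=\frac1N\sum_i\delta_{\omega^i}$.

Adams and König [AK08, Theorem 1.1] treated $v_N=0$, $G=1$ and compactly supported $\mathfrak m$, in the weak topology, and left the interacting case for later work. Our Theorem 1.1 covers the regime in which two given paths interact with probability $O(1/N)$. At the end of this range lie hard spheres of diameter $a/N$ in $\mathbb R^3$. Their interaction is invisible to continuous functionals of $L_N$, so Varadhan's lemma does not apply. Theorem 1.3 concerns stronger interactions. There the free energy per particle diverges, but a principle with speed $N$ survives normalisation.

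We briefly discuss earlier work. Trashorras [T08] removed the compactness assumption from [AK08] and allowed more general initial points. Adams and Garouniatis [AG24] added traps. Continuous mean-field interactions can be handled by Varadhan's lemma; see [AD08] for random walks. Adams, Bru and König [ABK06] proved a principle for the occupation measures of unsymmetrised motions with a different, doubly time-integrated interaction.

The leading order of the energy of dilute Bose gases is known from operator methods [LY98, LSY00]; see [DSY19] for positive temperature. Convergence of the one-particle ground state diffusion is studied in [ADU17], and the free energy in the thermodynamic limit in [K26]. Capacities also govern annihilating Brownian spheres [S87]. To our knowledge, the literature contains no path-level principle for (1.1) at or beyond the Gross–Pitaevskii scale. Our main tool combines the induction behind the Lovász local lemma [EL75] with the cut norm of [FK99].

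The results are stated in Sections 1.2–1.5. Section 2 contains estimates for two paths. Sections 3 and 4 prove the two theorems, and Section 5 records three known inequalities.

### 1.2 Large deviations for $\mathbb M_N$

Brownian motion has generator $\Delta$, heat kernel $p_t$, and law $\mathbb P_\xi$ when started from $\xi$. For a measure $\mu$ on $\mathcal C$, we write $\mu_t$ for its marginal at time $t$ (and for the density of this marginal), and $\mu_{0,\beta}$ for the joint law of the endpoints. We call $\mu$ *balanced* if $\mu_0=\mu_\beta$. Relative entropy is denoted by $H$.

For a finite Borel partition $\mathcal P$ of $\mathcal C$, put $\|\nu\|_{\mathcal P}=\sum_{\Theta\in\mathcal P}|\nu(\Theta)|$. These seminorms generate the *setwise topology* on $\mathcal M_1(\mathcal C)$, also called the $\tau$-topology. It is finer than the weak one.

**Assumption (G).** $G:\mathcal C\to[0,\infty)$ is measurable and $g(x,y)=\int G\,d\mathbb P_{x,y}$ is bounded. There are increasing bounded Borel sets $\Lambda_n$ with $\mathfrak m(\Lambda_n)\to1$ such that $\inf_{\Lambda_n^2}g>0$ and $G$ is bounded on $\{\omega_0,\omega_\beta\in\Lambda_n\}$.

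Put $Q_{x,y}=G\,\mathbb P_{x,y}/g(x,y)$, or $Q_{x,y}=\mathbb P_{x,y}$ where $g=0$. Let $R_\xi=\iint\xi(dx)\mathfrak m(dy)Q_{x,y}$ and $R=R_{\mathfrak m}$. Define

$$
I(\mu)=H(\mu|R_{\mu_0})-\langle\mu_{0,\beta},\log g\rangle\quad\text{if $\mu$ is balanced},\qquad I(\mu)=\infty\quad\text{otherwise}.
$$

For $G=1$ this is the rate function of [AK08], by the chain rule and the variational formula for $H$.

For a compactly supported potential $v\geq 0$, define its *capacity*

$$
\operatorname{Cap}(v)=\min_{u\in H^1(\mathbb R^d)}\int\big(2|\nabla u|^2+u^2+v(1-u)^2\big)\,dx. \tag{1.2}
$$

Let $u_v$ be the minimiser. Then $\gamma_v=(1-2\Delta)u_v$ is a positive measure of mass $\operatorname{Cap}(v)$ on the support of $v$ (see Section 2).

**Assumption (V).** There is a locally finite measure $\lambda$ on $\mathbb R^d$ such that $N\gamma_{v_N1_B}\to\lambda|_B$ weakly, for arbitrarily large centred balls $B$.

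If $I(\mu)<\infty$, then $\mu_t$ has a density for $0<t<\beta$, and we put

$$
\mathcal E(\mu)=\frac12\int_0^\beta\mathcal B(\mu_t,\mu_t)\,dt,\qquad
\mathcal B(\rho,\rho')=\int\lambda(dz)\int\rho(x+z)\rho'(x)\,dx .
$$

Let $J=I+\mathcal E$, with $J=\infty$ where $I=\infty$.

**Theorem 1.1 (Large deviations for $L_N$).** *Assume (G) and (V). Let $\mathcal S\subset\mathcal M_1(\mathcal C)$ be measurable, with interior $\mathcal S^\circ$ and closure $\overline{\mathcal S}$ in the setwise topology. Then*

$$\limsup_{N\to\infty}\frac1N\log\mathbb M_N(L_N\in\mathcal S)\le-\inf_{\overline{\mathcal S}}J .$$

*Suppose in addition that at least one of the following holds:*

*(a) $\mathfrak m$ charges no set that is polar for Brownian motion;*

*(b) $\lambda(\{0\})>0$;*

*(c) the functions $Nv_N$ are locally uniformly bounded.*

*Then $J$ has setwise compact level sets, and*

$$\liminf_{N\to\infty}\frac1N\log\mathbb M_N(L_N\in\mathcal S)\ge-\inf_{\mathcal S^\circ}J .$$

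The choice $v_N=0$, $G=1$ contains [AK08, Theorem 1.1]. If $\inf J<\infty$, the normalised measures satisfy the principle with rate function $J-\inf J$. The proof applies equally along subsequences.

### 1.3 Examples and remarks

Every sequence of potentials with a common compact support and $\operatorname{Cap}(v_N)=O(1/N)$ satisfies (V) along a subsequence. Here are the standard cases.

- **Mean field.** Let $v_N=v/N$ with $v\in L^1_{\rm loc}$, for instance the Coulomb potential in $\mathbb R^3$. Then $N\gamma_{v_N1_B}=v1_B(1-u_{v_N1_B})$, so $\lambda=v\,dx$.
- **Gross–Pitaevskii scaling, $d\ge3$.** Let $v_N=\ell^{-2}v(\cdot/\ell)$, where $\ell=N^{-1/(d-2)}$ and $v$ has compact support. Rescaling (1.2) gives $\lambda=\alpha\delta_0$ with $\alpha=\inf_u\int(2|\nabla u|^2+v(1-u)^2)$. For $d=3$, this is $8\pi$ times the scattering length.
- **Hard discs, $d=2$.** Discs of diameter $e^{-N/b}$ give $\lambda=4\pi b\,\delta_0$.

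For short-range potentials, the hypotheses of Theorem 1.1 are sharp.

**Corollary 1.2.** *Assume (G). Let the supports of $v_N$ shrink to $\{0\}$, and put $\alpha_N=N\operatorname{Cap}(v_N)$.*

*(i) If $\alpha_N\to\alpha\in(0,\infty)$, then for every $\mathfrak m$ the principle holds with rate function $I(\mu)+\frac\alpha2\int_0^\beta\|\mu_t\|_2^2\,dt$.*

*(ii) If $\mathfrak m$ charges no polar set, then $\mathbb M_N\circ L_N^{-1}$ satisfies a large deviations principle with speed $N$ if and only if $\alpha_N$ converges in $[0,\infty]$. If the limit is $\infty$, the rate function is identically $\infty$.*

*(iii) If $\mathfrak m$ charges a polar set, then the lower bound of Theorem 1.1 fails for some such sequence with $\alpha_N\to0$.*

**Proof.** Part (i) is case (b).

(ii) If $\alpha_N\to\infty$, decrease $v_N$ to $v_N\wedge s_N$ with capacity $\alpha/N$. Apply the upper bound and let $\alpha\to\infty$. By tightness, $\int\|\mu_t\|_2^2dt$ is bounded away from zero on each level set of $I$, so the total mass decays superexponentially. Different limits $\alpha\in[0,\infty]$ give different rate functions, because both terms in (i) are finite on the regular measures of Section 3.3. Now use uniqueness of rate functions along subsequences.

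(iii) Let $F$ be polar with $\mathfrak m(F)>0$. For large $n$, the measure $\mu^*=R(\,\cdot\,|\,\omega_0,\omega_\beta\in\Lambda_n)$ has $I(\mu^*)<\infty$ and $\mu^*_0(F)=:2c>0$. By Lemma 3.2 and the upper bound, the set $\{\mu:\mu_0(F)\ge c\}$ has superexponentially small mass whenever $\alpha_N\to\alpha>0$. A diagonal argument preserves this for a sequence with $\alpha_N\to0$. ∎

### 1.4 Beyond the Gross–Pitaevskii scale

When $\alpha_N\to\infty$, the measure has to be normalised before anything is visible at speed $N$. We treat this case on the torus $\mathbb T=\mathbb R^d/\mathbb Z^d$, with heat kernel $\bar p_t$. Let $\mathbb M_N^{\rm per}$ be (1.1) with bridges on $\mathbb T$, with $\mathfrak m=\mathrm{Leb}$ and with $G(\omega)=\bar p_\beta(\omega_0,\omega_\beta)$. Let $\mathbb W$ be the law of stationary Brownian motion on $\mathbb T$. Call a path measure $\mu$ *incompressible* if $\mu_t=\mathrm{Leb}$ for all $t$.

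**Theorem 1.3 (The incompressible regime).** *There is $\varepsilon_d>0$ with the following property. Let $v_N$ be supported in the centred ball of radius $r_N$, and suppose that*

$$\alpha_N=N\operatorname{Cap}(v_N)\to\infty,\qquad\alpha_N\le\min\{N,1/r_N\}^{\varepsilon_d}.$$

*Then $\mathbb M_N^{\rm per}$ has total mass $\exp\{-\frac12\beta\alpha_NN+o(N)\}$. Under the normalised measures, $L_N$ satisfies a large deviations principle in the weak topology, with speed $N$ and rate function*

$$J_\infty(\mu)=\begin{cases}H(\mu|\mathbb W)&\text{if $\mu$ is incompressible},\\ \infty&\text{otherwise.}\end{cases}$$

For $d=3$, this covers hard spheres of diameter $N^{-1+\varepsilon}$ for small $\varepsilon>0$. The formula for the mass agrees with the known ground state energy [LY98]; the principle is the new part. The functional $J_\infty$ is the one minimised in the entropic model of incompressible viscous fluids of [ACLZ20]. Here its constraint is produced by the pair interaction.

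The exponent $\varepsilon_d$ given by our proof is very small. For hard spheres in $d=3$ we expect the principle to hold whenever $Nr_N\to\infty$ and $Nr_N^3\to0$, but we do not prove this.

### 1.5 Relation to quantum physics

Let $\Omega\subset\mathbb R^d$ be open and connected, and let $W\ge0$ be locally bounded on $\Omega$. Let $k$ be the Dirichlet kernel of $e^{\beta(\Delta-W)}$, and assume only that $z=\int_\Omega k(x,x)dx<\infty$. Take

$$
\mathfrak m(dx)=\frac{k(x,x)}z\,dx,\qquad
G(\omega)=\frac{z\,p_\beta(\omega_0,\omega_\beta)}{\sqrt{k(\omega_0,\omega_0)k(\omega_\beta,\omega_\beta)}}\,1\{\omega\subset\Omega\}\,e^{-\int_0^\beta W(\omega_t)dt}.
$$

Then (1.1) is the Feynman–Kac measure of the Bose gas with Hamiltonian $\sum_i(-\Delta_i+W(x_i))+\sum_{i<j}v_N(x_i-x_j)$. Assumption (G) holds, because $k(x,y)^2\le k(x,x)k(y,y)$ and $k$ is locally bounded away from zero. Condition (a) holds too. Thus Theorem 1.1 applies to every such trap.

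## 2. Estimates for two paths

The difference of two independent motions has generator $2\Delta$. Put $S_t=e^{2t\Delta}$, let $S_t^v$ be the Feynman–Kac semigroup of $2\Delta-v$, and put $w_t=1-S^v_t1$. Define

$$
f^T(\omega,\omega')=1-e^{-\int_Tv(\omega_s-\omega'_s)ds},\qquad
V_t(\omega)=\int f^{[0,t]}(\omega,\mathbb P_x)\,dx,\qquad
U_\theta=\int_0^\infty e^{-\theta s}p_{2s}\,ds .
$$

Here and below, a measure in the argument of a kernel means integration against that measure.

**Lemma 2.1.** *Let $v$ have compact support, let $c=\operatorname{Cap}(v)$, and let $0<t\le\beta$. The following hold with $C=C(d,\beta)$.*

*(i) For Schwartz functions $\phi,\psi$,*

$$\Big|\langle\phi,(S_t-S_t^v)\psi\rangle-\int_0^t\langle\gamma_v,S_s\phi\,S_{t-s}\psi\rangle ds\Big|\le Cc^{1+\frac1{d+1}}\|\phi\|_\infty\|\psi\|_{C^1}.$$

*In particular, $\big|\|w_t\|_1-tc\big|\le Cc^{1+\frac1{d+1}}$.*

*(ii) We have $w_t\le e^tU_1*\gamma_v$ almost everywhere. For every finite measure $\xi$,*

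$$\iint w_t(x-x')\,\xi(dx)\xi(dx')\le C\big(c+c^{1+1/d}/t\big)\int_0^\infty e^{-s/t}\|p_s*\xi\|_2^2\,ds .$$

*(iii) $\mathbb E_0V_t=\|w_t\|_1$ and $\mathbb E_0V_t^2\le2\|w_t\|_1^2$.*

**Proof.** First let $v$ be bounded. If $u^2$ is replaced by $\theta u^2$ in (1.2), the minimiser solves $(\theta-2\Delta)u_\theta=v(1-u_\theta)=:\gamma_\theta$. Hence $u_\theta=U_\theta*\gamma_\theta$, and the minimum equals $\int\gamma_\theta=\theta\int u_\theta$. The Feynman–Kac formula gives $u_\theta=\int_0^\infty\theta e^{-\theta s}w_s\,ds$. Thus $0\le u_\theta\le1$ and $w_t\le e^{\theta t}u_\theta$.

Write $u=u_1$ and $p=1+1/d$. Since $U_1,\nabla U_1\in L^p$,

$$\|u\|_p+\|\nabla u\|_p\le Cc. \tag{2.1}$$

(i) Put $\chi_s=(S_s-S_s^v)\phi$ and $\psi_s=S_{t-s}\psi$. Then $\partial_s\chi_s=(2\Delta-v)\chi_s+vS_s\phi$. The equation for $u$ gives

$$\frac d{ds}\langle\chi_s,(1-u)\psi_s\rangle=\langle\gamma_v,S_s\phi\,\psi_s\rangle-\langle\chi_s,u\psi_s+4\nabla u\cdot\nabla\psi_s\rangle .$$

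Also $|\chi_s|\le\|\phi\|_\infty\min\{1,e^\beta u\}$, so $\|\chi_s\|_{d+1}\le C\|\phi\|_\infty c^{1/(d+1)}$. Integrate in $s$ and use (2.1) with Hölder's inequality. The last assertion follows by letting $\phi=\psi\uparrow1$.

(ii) Take $\theta=1/t$. Using $u$ as a trial function gives $\int\gamma_\theta\le c+\theta\|u\|_2^2\le c+C\theta c^p$. By Cauchy–Schwarz, $\iint p_{2s}(x-x'-z)\xi(dx)\xi(dx')\le\|p_s*\xi\|_2^2$ for every $z$. Now use $w_t\le eU_\theta*\gamma_\theta$.

(iii) The first identity is immediate. The process $V_s$ is adapted, increasing and Lipschitz, and $V_t-V_s\le V_{t-s}(\omega_{s+\cdot})$. The right side depends only on the increments after time $s$. Take expectations in $V_t^2=2\int_0^t(V_t-V_s)\,dV_s$.

For general $v$, apply this to $v\wedge n$. The minimisers increase and are bounded in $H^1$. By lower semicontinuity their limit is $u_v$, and the capacities converge. The positive measures $\gamma_{v\wedge n}$ have a common compact support and converge to $\gamma_v$ as distributions, hence weakly. All assertions pass to the limit. ∎

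For the rest of this section, let the $v_N$ have a common compact support and let $N\gamma_{v_N}\to\lambda$ weakly. For probability measures $P,P'$, define the *cut norm*

$$\|F\|_{P,P'}=\sup_{|a|,|a'|\le1}\Big|\iint F(\omega,\omega')a(\omega)a'(\omega')\,P(d\omega)P'(d\omega')\Big| .$$

Fix $\tau\in(0,\beta/2)$ and $m\in\mathbb N$ with $h=(\beta-2\tau)/m\le\tau/2$. Put $t_k=\tau+kh$, $T_k=[t_{k-1},t_k]$ and $T_k^+=[t_{k-2},t_{k+1}]$. For $t\in T_k$, let $b_t^\omega$ be the time-$t$ density of the bridge on $T_k^+$ that agrees with $\omega$ at both ends. Define

$$\kappa_m(\omega,\omega')=\int_\tau^{\beta-\tau}\mathcal B(b^\omega_t,b_t^{\omega'})\,dt,\qquad
\mathcal E_\tau(\nu)=\frac12\int_\tau^{\beta-\tau}\mathcal B(\nu_t,\nu_t)\,dt .$$

The kernel $\kappa_m$ is a symmetric, bounded, continuous function of finitely many positions.

**Lemma 2.2.** *Let $A\subset\mathbb R^d$ be bounded. The constants below may also depend on $d,\beta,\lambda$.*

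*(i) $\displaystyle\limsup_{N\to\infty}\sup_{x,y,x',y'\in A}\|Nf^{[\tau,\beta-\tau]}-\kappa_m\|_{\mathbb P_{x,y},\mathbb P_{x',y'}}\le C_{\tau,A}\,m^{-1/2}$.*

*(ii) If $0\le\nu\le M\iint\mathfrak m(dx)\mathfrak m(dy)\mathbb P_{x,y}$, then $|\kappa_m(\nu,\nu)-2\mathcal E_\tau(\nu)|\le C_\tau M^2m^{-1/2}$.*

*(iii) Always $\kappa_m(\omega,\mathbb P_{x,y})\le C_\tau$. For endpoints in $A$,*

$$\kappa_m(\mathbb P_{x,y},\mathbb P_{x',y'})\le C_A\big(Y(x-x')+Y(y-y')\big),\qquad Y=\int_\tau^{\beta/2}p_{2t}*\lambda\,dt .$$

**Proof.** (i) Let $P=\mathbb P_{x,y}$ and $P'=\mathbb P_{x',y'}$, and let $E$ denote expectation under $P\otimes P'$. Given $|a|\le1$, let $a_k$ be its conditional expectation given $\omega|_{T_k^+}$. Let $\bar a_k$ be its conditional expectation given the two endpoints of this piece. By the Markov property, the differences $a_k-\bar a_k$ are orthogonal when their indices differ by at least three. Bessel's inequality gives

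$$\sum_{k=1}^m\|a_k-\bar a_k\|_{L^2(P)}\le\sqrt{3m}. \tag{2.2}$$

On $T_k$, the law $P'$ is at most $C\int\mathbb P_z\,dz$. On $[0,t_k]$, the law $P$ is at most $C\mathbb P_x$. So Lemma 2.1 gives $\|Nf^{T_k}(\cdot,P')\|_{L^2(P)}\le Ch$ for large $N$.

Let $F_k$ be the conditional expectation of $Nf^{T_k}$ given the endpoints of both paths on $T_k^+$. Then

$$\Big|\sum_kE\big[aa'(Nf^{T_k}-F_k)\big]\Big|=\Big|\sum_kE\big[(a_ka_k'-\bar a_k\bar a_k')Nf^{T_k}\big]\Big|\le Ch\sqrt m. \tag{2.3}$$

If $z_0,z_1$ are the values of $\omega-\omega'$ at the ends of $T_k^+$, then

$$p_{6h}(z_0,z_1)F_k=N\big\langle p_{2h}(z_0,\cdot),(S_h-S_h^{v_N})p_{2h}(\cdot,z_1)\big\rangle .$$

By Lemma 2.1(i), this converges to $p_{6h}(z_0,z_1)\int_{T_k}\mathcal B(b_t^\omega,b_t^{\omega'})dt$. The convergence is uniform in $z_0,z_1$, because the test functions are bounded and equicontinuous. The density of $(z_0,z_1)$ is at most $Cp_{6h}(z_0,z_1)$ times a probability density. Hence $E|\sum_kF_k-\kappa_m|\to0$, uniformly in the endpoints.

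The same application of Lemma 2.1(i) on $[\tau,\beta-\tau]$ shows that $E[Nf^{[\tau,\beta-\tau]}-\kappa_m]\to0$ uniformly. Therefore the nonnegative function $N(\sum_kf^{T_k}-f^{[\tau,\beta-\tau]})$ tends to zero in $L^1$. With (2.3), this proves (i).

(ii) On $[\tau,\beta-\tau]$ all bridge densities are at most $(2\pi\tau)^{-d/2}$, and

$$|\mathcal B(\rho,\rho')|\le\lambda(\mathbb R^d)\|\rho\|_1\|\rho'\|_\infty. \tag{2.4}$$

Apply (2.2) to the density of $\nu$, for each pair of endpoints. This gives $\int_\tau^{\beta-\tau}\|\nu_t-\int b_t^\omega\,\nu(d\omega)\|_1dt\le Mh\sqrt{3m}$, and (ii) follows.

(iii) Averaging $b_t^\omega$ under $\mathbb P_{x,y}$ gives the time-$t$ density of $\mathbb P_{x,y}$. The first bound follows from (2.4). For $t\le\beta/2$ this density is at most $C_Ap_t(x,\cdot)$. Together with time reversal, this gives the second bound. ∎

## 3. Proof of Theorem 1.1

### 3.1 Outline of the proof

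Given $\sigma$ and $x$, the paths are independent. The interaction is $\prod_e(1-f_e)$, where $e=\{i,j\}$ runs over pairs and $f_e=f^{[0,\beta]}(\omega^i,\omega^j)$. We replace these factors one at a time by $1-\kappa_m(\omega^i,\omega^j)/N$. Section 3.2 shows that closeness in cut norm suffices for this.

For the upper bound we can discard the interaction near the times $0$ and $\beta$. For the lower bound we must choose the points $x_i$ so that this part of the interaction is weak. This is where (a), (b) or (c) enters.

We repeatedly use that, for balanced $\mu$,

$$H(\mu|R)=H(\mu_\beta|\mathfrak m)+H(\mu|R_{\mu_0})\le2H(\mu|R_{\mu_0}). \tag{3.1}$$

### 3.2 A comparison lemma

**Lemma 3.1.** *Let $\omega^1,\dots,\omega^N$ be independent with laws $P_i$. Let $f,f'$ be symmetric kernels with values in $[0,1]$, let $\Psi\ge0$ be a bounded function of all paths, and let $M\ge1$. Suppose that for each pair $e=\{i,j\}$ there is a function $\Psi_e\ge0$ of the other paths such that, for all values of those paths:*

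*(i) $\Psi$ is a finite sum $\sum_kc_ka_k(\omega^i)a_k'(\omega^j)$ with $|a_k|,|a_k'|\le1$ and $\sum_k|c_k|\le M\Psi_e$;*

*(ii) $\iint\Psi\prod_{e'\cap e\ne\emptyset}(1-f'_{e'})\,dP_i\,dP_j\ge\Psi_e/M$.*

*Put $\delta_e=\|f-f'\|_{P_i,P_j}$ and $\delta=\max_i\sum_{e\ni i}\delta_e$. If $8M^2\delta\le1$, then $E[\Psi\prod_e(1-f_e)]$ and $E[\Psi\prod_e(1-f_e')]$ differ by a factor of at most $e^{2M^2\delta N}$.*

**Proof.** For a set $\mathcal D$ of pairs, let $Z(\mathcal D)=E[\Psi\prod_{e\in\mathcal D}(1-f_e)\prod_{e\notin\mathcal D}(1-f'_e)]$. We show by induction on $|\mathcal D|$ that

$$|Z(\mathcal D\cup\{e\})-Z(\mathcal D)|\le2M^2\delta_eZ(\mathcal D),\qquad e\notin\mathcal D. \tag{3.2}$$

Let $\mathcal D'$ consist of the pairs in $\mathcal D$ that are disjoint from $e=\{i,j\}$. Let $\Pi$ be the product of the factors in $Z(\mathcal D)$ belonging to pairs disjoint from $e$. Fix all paths except $\omega^i,\omega^j$. Each factor whose pair meets $e$ in one index is then a $[0,1]$-valued function of $\omega^i$ alone or of $\omega^j$ alone. By (i) and then (ii), the left side of (3.2) is at most

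$$M\delta_eE[\Psi_e\Pi]\le M^2\delta_eZ(\mathcal D').$$

Add the pairs of $\mathcal D\setminus\mathcal D'$ to $\mathcal D'$ one at a time. The induction hypothesis gives $Z(\mathcal D)\ge(1-4M^2\delta)Z(\mathcal D')\ge Z(\mathcal D')/2$. This proves (3.2). Multiply over all $e$ and use $\sum_e\delta_e\le\delta N/2$. ∎

### 3.3 The lower bound

When only uniformly bounded paths are involved, we cut off $v_N$ and $\lambda$ outside a large ball from (V), without changing notation.

Call $A$ *admissible* if $\mathfrak m(A)>0$, $A\subset\Lambda_n$ for some $n$, and, unless (c) holds, $U_1*(\mathfrak m|_A)$ is bounded. For admissible $A$ and cut-off potentials,

$$\sup_x\int_0^\beta\big(p_{2t}*\lambda*\mathfrak m|_A\big)(x)\,dt<\infty,\qquad
\lim_{\tau\downarrow0}\limsup_{N\to\infty}N\int_A\int_Aw_\tau(x-x')\,\mathfrak m(dx)\mathfrak m(dx')=0. \tag{3.3}$$

Under (c), this holds because $\lambda$ has a bounded density and $Nw_\tau\le C\tau$. Otherwise it follows from the definition and Lemma 2.1(ii).

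**Lemma 3.2.** *Let $J(\mu)<\infty$. Under (b), $\mu_0$ charges no polar set. Under (a), (b) or (c), there are increasing admissible sets $A_n$ with $\mu_0(A_n)\to1$.*

**Proof.** Assume (b), so that $\int_0^\beta\|\mu_t\|_2^2dt<\infty$. On $[0,\beta/2]$ we have $\mu\ll\mathbb P_{\mu_0}$. The density process is a continuous martingale starting at $1$. Let $\zeta>0$ be the minimum of $\beta/2$ and the time when it reaches $1/2$. Then $\mathbb P_{\mu_0}(\omega_t\in dx,\,t<\zeta)\le2\mu_t(dx)$.

Let $F$ be compact and polar. There are $\phi\in C_c^\infty$ with $1_F\le\phi\le1$ and arbitrarily small $H^1$-norm. Itô's formula for $p_t*\phi$ gives

$$\mu_0(F)\le\mathbb E_{\mu_0}\big[1\wedge\|p_\zeta\|_2\|\phi\|_2\big]+4\int_0^{\beta/2}\|\mu_t\|_2\,\|\Delta p_t*\phi\|_2\,dt .$$

Since $\int_0^\infty\|\Delta p_t*\phi\|_2^2dt=\frac12\|\nabla\phi\|_2^2$, we obtain $\mu_0(F)=0$.

Under (c), take $A_n=\Lambda_n$. Under (a) or (b), the restriction of $\mathfrak m$ to $\{d\mu_0/d\mathfrak m>0\}$ charges no polar set. Such a measure is exhausted by sets $A'$ of finite energy, meaning $\int_{A'}U_1*(\mathfrak m|_{A'})\,d\mathfrak m<\infty$ [FOT11, Theorem 2.2.4]. By the maximum principle, compact subsets of $A'\cap\Lambda_n\cap\{U_1*(\mathfrak m|_{A'})\le n\}$ of positive measure are admissible. Take finite unions of these. ∎

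Call a balanced probability measure *regular* if its density with respect to $R$ vanishes outside a set

$$\Gamma=\{\omega_0,\omega_\beta\in A,\ \|\omega\|_\infty\le r\}$$

and is bounded and bounded away from zero on $\Gamma$. Here $A$ must be admissible and $Q_{x,y}(\Gamma)\ge1/2$ on $A^2$. By (G), the last condition holds for all large $r$. By (3.3), $\mathcal E(R|_\Gamma)<\infty$.

**Lemma 3.3.** *Assume (a), (b) or (c). If $J(\mu)<\infty$, then there are regular $\mu^k\to\mu$ in total variation with $\limsup_kJ(\mu^k)\le J(\mu)$.*

**Proof.** Put $\Gamma_n=\{\omega_0,\omega_\beta\in A_n,\ \|\omega\|_\infty\le n,\ d\mu/dR\le n\}$. We first show that every nonzero balanced $\nu\le\mu$ dominates a nonzero balanced measure carried by some $\Gamma_n$.

Normalise $\nu$. Since $\nu_{0,\beta}\ll\mathfrak m^{\otimes2}$, it has a doubly stochastic density $\pi$ with respect to $\nu_0^{\otimes2}$. Apply the mean ergodic theorem in the second variable. The Cesàro means of the iterated kernels $\pi^k$ converge in $L^1(\nu_0^{\otimes2})$. The limit is the kernel of the orthogonal projection onto the invariant functions, so it is symmetric and nonzero. Hence $\iint\pi^k(x,y)\pi^l(y,x)\,d\nu_0^{\otimes2}>0$ for some $k,l\ge1$.

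Let $\pi_n\uparrow\pi$ be the endpoint densities of $\nu|_{\Gamma_n}$. With indices modulo $k+l$, put

$$\pi'(x_1,x_2)=\int\prod_{i=1}^{k+l}\big(1\wedge\pi_n(x_i,x_{i+1})\big)\,\nu_0(dx_3)\cdots\nu_0(dx_{k+l}).$$

This function is nonzero for large $n$, is at most $\pi_n$, and has equal marginals by cyclic symmetry. So $(\pi'/\pi_n)(\omega_0,\omega_\beta)\,\nu|_{\Gamma_n}$ is as required.

Now subtract such measures from $\mu$ repeatedly, each time taking at least half of the supremum of the available masses. The limiting remainder is balanced and dominates no such measure, so it is zero. We obtain balanced measures $\nu^k\uparrow\mu$, each carried by some $\Gamma_n$.

To $\nu^k$ add $\varepsilon\int_A\int_A\mathfrak m(dx)\mathfrak m(dy)Q_{x,y}(\cdot|\Gamma)$, with $A=A_n$ and $r\ge n$ large, and normalise. The result is regular. Let $\varepsilon\downarrow0$ and then $k\to\infty$. The energies converge, since $\mathcal E(R|_\Gamma)<\infty$ and $\nu^k\uparrow\mu$. Each term of $I(\nu)=H(\nu|R)-H(\nu_0|\mathfrak m)-\langle\nu_{0,\beta},\log g\rangle$ converges by (3.1) and dominated convergence. ∎

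It remains to prove the lower bound for a neighbourhood $\mathcal U$ of a regular $\mu$. Let $\mu_{x,y}$ be $\mu$ conditioned on its endpoints, and put

$$\pi=\frac{d\mu_{0,\beta}}{d(\mu_0\otimes\mathfrak m)},\qquad\varphi=\frac1g\,\frac{d\mu}{dR_{\mu_0}}.$$

For the natural versions, $\log\pi$ is bounded on $A^2$, $\log\varphi$ is bounded on $\Gamma$, and $\mu_{x,y}\le C\mathbb P_{x,y}$. On $\Gamma$ we have $G\,\mathbb P_{x,y}=\varphi^{-1}\pi(x,y)\mu_{x,y}$.

Given $\varepsilon>0$, shrink $\mathcal U$ to a ball $\{\|\nu-\mu\|_{\mathcal P}<\eta\}$ on which $\int_\Gamma\log\varphi\,d\nu\le I(\mu)+\varepsilon$. Keep only the $(N-1)!$ cyclic permutations. Then

$$\mathbb M_N(L_N\in\mathcal U)\ge\frac{e^{-N(I(\mu)+\varepsilon)}}N\int_{A^N}\mathfrak m^{\otimes N}(dx)\prod_{i\in\mathbb Z_N}\pi(x_i,x_{i+1})\;E_x\Big[\prod_e(1-f_e);\,L_N\in\mathcal U\Big]. \tag{3.4}$$

Under $E_x$ the paths are independent with laws $P_i=\mu_{x_i,x_{i+1}}$. Write $\bar P=\frac1N\sum_iP_i$.

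Let $\delta>0$ be small. Choose $\tau$ so that the upper limit in (3.3) is less than $\delta^3$. Then choose $m$ so that the bounds in Lemma 2.2(i), and in (ii) for $\nu=\mu$, are less than $\delta$. Write $\kappa=\kappa_m$. **The constants $C,D,M$ below do not depend on $\delta,\tau,m$**, and $N$ is large.

*Step 1: good endpoints.* Let $\mathcal X$ be the set of $x\in A^N$ such that, for all $i$,

$$\sum_{j\ne i}w_\tau(x_i-x_j)\le\delta,\quad\kappa(P_i,\bar P)\le D,\quad\|\bar P-\mu\|_{\mathcal P}\le C\delta,\quad\kappa(\bar P,\bar P)\le2\mathcal E(\mu)+C\delta. \tag{3.5}$$

We claim that, for suitable $C,D$ and with $k=\lceil\delta N\rceil$,

$$\int_{\mathcal X}\prod_i\pi(x_i,x_{i+1})\,d\mathfrak m^{\otimes N}\ge C^{-k}\binom{N+k}k^{-1}. \tag{3.6}$$

Sample $N+k$ points of the stationary Markov chain with kernel $\pi(x,y)\mathfrak m(dy)$, and close them into a cycle. Any two points have a bounded joint density with respect to $\mathfrak m^{\otimes2}$. So the expected number of indices violating the first inequality in (3.5) is at most $C\delta^2N$.

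By the ergodic theorem, with probability tending to one the last two inequalities hold for this longer cycle. Likewise $\frac1N\sum_jY(\cdot-x_j)\le C$ on $A$, because $Y$ is bounded and uniformly continuous and $Y*\mu_0\le C$ by (3.3). Thus, with probability at least $1/2$, these three bounds hold and there are at most $k$ violating indices.

Delete $k$ points, including the violating ones. The first inequality in (3.5) now holds. The second follows from the bound on $Y$ and Lemma 2.2(iii). Deletion removes at most $2k$ links and creates at most $k$, so the third inequality persists with a larger $C$. So does the fourth, since the new links add at most $2kD/N$. Deletion changes the product of the $\pi$'s by a factor of at most $C^k$. A union bound over the deleted set proves (3.6).

*Step 2: preventing overcrowding.* Fix $x\in\mathcal X$. To apply Lemma 3.1 with $M$ independent of $\tau$, we add a constraint that is typically satisfied.

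Partition $\Gamma$ into $q$ cells $\Theta$ on each of which $\kappa(\omega,\cdot)$ oscillates by at most $1$, for every $\omega\in\Gamma$. Round $P_i(\Theta)$ up to a multiple $\hat P_i(\Theta)$ of $1/(q(1+\|\kappa\|_\infty))$. Group the indices into classes $\mathcal I$ with a common vector $\hat P_i=\hat P_{\mathcal I}$. The number of classes is bounded in $N$. Let $\mathcal A$ be the event

$$\#\{i\in\mathcal I:\omega^i\in\Theta\}\le8|\mathcal I|\hat P_{\mathcal I}(\Theta)+\sqrt N\qquad\text{for all }\mathcal I,\Theta .$$

By Chebyshev's inequality its probability tends to one, uniformly in $x$. Let $\mathcal A_e$ be the same event with the indices in $e$ not counted. On $\mathcal A_e$,

$$\frac1N\sum_{l\notin e}\kappa(\omega,\omega^l)\le8\kappa(\omega,\bar P)+17,\qquad\omega\in\Gamma. \tag{3.7}$$

Put $\theta=(\mathcal E(\mu)+1)/\eta$ and $\Phi=\exp(-N\theta\|L_N-\mu\|_{\mathcal P})$. We check the hypotheses of Lemma 3.1 for

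$$\Psi=1_{\mathcal A}\Phi,\qquad\Psi_e=1_{\mathcal A_e}\max_{\omega^i,\omega^j}\Phi,\qquad f'=\kappa/N .$$

For (i), fix the other paths in $\mathcal A_e$. Then $1_{\mathcal A}$ is a product of two indicators minus a sum $\sum_\Theta1_\Theta(\omega^i)1_\Theta(\omega^j)$. The sum is present only if $i,j$ are in the same class, and runs over the cells with exactly one free place. It is the average of $s(\omega^i)s(\omega^j)$ over all choices of signs in $s=\sum_\Theta\pm1_\Theta$. Also, $\Phi$ is a sum of $|\mathcal P|$ products. So (i) holds if $M\ge2|\mathcal P|$.

For (ii), consider the cells whose count for the class $\mathcal I$ of $i$ exceeds $8|\mathcal I|\hat P_{\mathcal I}(\Theta)$. They have total $P_i$-measure at most $1/8$. So, with probability at least $1/2$, the path $\omega^i$ avoids them and satisfies $\kappa(\omega^i,\bar P)\le4D$. The same holds for $j$. If both events occur, then $\mathcal A$ holds, and by (3.7) the product in (ii) is at least $\frac12e^{-4(32D+17)}$. Finally, $\Phi$ varies by a factor of at most $e^{4\theta}$. This proves (ii).

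*Step 3: conclusion.* We have $0\le f^{[0,\beta]}-f^{[\tau,\beta-\tau]}\le f^{[0,\tau]}+f^{[\beta-\tau,\beta]}$. Hence Lemma 2.2(i) gives

$$\|f^{[0,\beta]}-\kappa/N\|_{P_i,P_j}\le C\big(\delta/N+w_\tau(x_i-x_j)+w_\tau(x_{i+1}-x_{j+1})\big).$$

By (3.5), the sum over $j\ne i$ is at most $C\delta$. Moreover,

$$\prod_e(1-\kappa_e/N)=\exp\big\{-\tfrac N2\kappa(L_N,L_N)+O(1)\big\}. \tag{3.8}$$

By Chebyshev's inequality, $\|L_N-\bar P\|_{\mathcal P}$ and $\kappa(L_N,L_N)-\kappa(\bar P,\bar P)$ tend to zero in probability, uniformly in $x$. Lemma 3.1 now yields

$$E_x\Big[\Psi\prod_e(1-f_e)\Big]\ge e^{-N(\mathcal E(\mu)+C\delta)}.$$

The event $\{L_N\notin\mathcal U\}$ contributes at most $e^{-N(\mathcal E(\mu)+1)}$. Insert this and (3.6) in (3.4). Letting $N\to\infty$, then $\delta\downarrow0$ and $\varepsilon\downarrow0$, proves the lower bound. ∎

### 3.4 The upper bound

Let $\mathbb M_N^0$ be (1.1) with $v_N=0$. We say that the *local bound* holds with a function $J'$ if, for every $\mu$ and $c<J'(\mu)$, some setwise neighbourhood of $\mu$ has mass at most $e^{-cN+o(N)}$.

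**Lemma 3.4.** *The function $I$ has setwise compact level sets, and $\mathbb M^0_N$ satisfies the local bound with $I$. For any measures dominated by $\mathbb M_N^0$, the local bound implies the upper bound for setwise closed sets.*

**Proof.** Write $\mathbb M_N^0=\prod_ig(\omega^i_0,\omega^i_\beta)\,\mathbb Q_N$, where $\mathbb Q_N$ is the symmetrised probability measure built from $Q_{x,y}$. Under $\mathbb Q_N$, the measure $L_N$ is balanced. If $\operatorname{cyc}(\sigma)$ is the number of cycles of $\sigma$, then

$$\frac1{N!}\sum_\sigma s^{\operatorname{cyc}(\sigma)}=\frac{s(s+1)\cdots(s+N-1)}{N!}=e^{o(N)},\qquad s\ge1.$$

So in exponential moments of bounded functions we may omit one path from each cycle.

For bounded measurable $\phi$, put $\hat\phi(\omega)=\phi(\omega)-\log\langle R_{\delta_{\omega_0}},e^\phi\rangle$. Successive integration along the opened cycles gives $\int e^{N\langle L_N,\hat\phi\rangle}d\mathbb Q_N\le e^{o(N)}$. By Jensen's inequality and the variational formula, $H(\mu|R_{\mu_0})=\sup_\phi\langle\mu,\hat\phi\rangle$. Hence, on balanced measures,

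$$I(\mu)=\sup_{\phi,\,\varepsilon>0}\langle\mu,\hat\phi-\log(g\vee\varepsilon)\rangle .$$

This gives lower semicontinuity and, by Chebyshev's inequality, the local bound. The sets $K_L=\{H(\cdot|R)\le L\}$ are setwise compact [DZ98, Section 6.2]. By (3.1), so are the level sets of $I$.

The paths in the opened cycles split into two families, each consisting of independent paths with law $R$. Cauchy–Schwarz gives

$$\int e^{N\langle L_N,\phi\rangle}d\mathbb Q_N\le e^{o(N)}\langle R,e^{2\phi}\rangle^{N/2}. \tag{3.9}$$

Let $F$ be closed and $c<\inf_FJ'$. Cover $K_L$ by finitely many open seminorm balls, each either disjoint from $F$ or of mass at most $e^{-cN+o(N)}$. Let $\mathcal P$ refine their partitions. Any $\nu$ outside their union has entropy greater than $L$ on $\mathcal P$. Otherwise $\sum_\Theta\nu(\Theta)R(\cdot|\Theta)$ would be an uncovered point of $K_L$.

By (3.9) and the finite-dimensional Chebyshev bound, the complement of the union has mass at most $\|g\|_\infty^Ne^{-LN/2+o(N)}$. Let $L\to\infty$. ∎

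It remains to prove the local bound for $\mathbb M_N$ at a point $\mu$ with $I(\mu)<\infty$. Fix $c<J(\mu)$. Discarding interactions only increases $\mathbb M_N$. By monotone convergence, we may therefore cut off the potentials and choose $\tau$ and $\Gamma=\{\omega_0,\omega_\beta\in\Lambda_n\}$ with $c<I(\mu)+\mathcal E_\tau(\mu|_\Gamma)$.

We claim that there are $\mathcal P,\eta,m_0$ such that

$$I(\nu)+\tfrac12\kappa_m(\nu|_\Gamma,\nu|_\Gamma)\ge c\qquad\text{if }\|\nu-\mu\|_{\mathcal P}<\eta\text{ and }m\ge m_0. \tag{3.10}$$

Otherwise the inequality fails for some $m_j\to\infty$ and $\nu^j\to\mu$ weakly. Since $I(\nu^j)\le c$, the convergence is setwise. Pass to a subsequence along which the $\kappa$-terms converge.

For fixed $K$, the measures $(\nu^j\wedge KR)|_\Gamma$ converge setwise along a further subsequence to some $\nu^{(K)}\le\mu|_\Gamma$. By Lemma 2.2(ii), $\frac12\kappa_m(\nu,\nu)\to\mathcal E_\tau(\nu)$ uniformly on $\{\nu\le KR|_\Gamma\}$. In particular $\mathcal E_\tau$ is continuous there. Hence

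$$\lim_j\tfrac12\kappa_{m_j}(\nu^j|_\Gamma,\nu^j|_\Gamma)\ge\mathcal E_\tau(\nu^{(K)}).$$

The entropy bound shows that $\mu|_\Gamma-\nu^{(K)}$ has mass $O(1/\log K)$. By Fatou's lemma, the limit on the left is at least $\mathcal E_\tau(\mu|_\Gamma)$. Since $I$ is lower semicontinuous, this contradicts the choice of $c$ and proves (3.10).

Choose $\theta>0$ with $\theta\eta+\inf I\ge c$, and put $\Psi=\exp(-N\theta\|L_N-\mu\|_{\mathcal P})$. Given $\sigma$ and $x$, apply Lemma 3.1 to $P_i=Q_{x_i,x_{\sigma(i)}}$. Use the kernels $f^{[\tau,\beta-\tau]}$ and $\kappa_m/N$, both set to zero outside $\Gamma^2$, and take $\Psi_e=\max_{\omega^i,\omega^j}\Psi$.

Hypothesis (i) holds as before. Hypothesis (ii) follows from Jensen's inequality and the first bound in Lemma 2.2(iii), with $M$ independent of $m$. By Lemma 2.2(i), $\delta\le Cm^{-1/2}$ for large $N$, uniformly in $\sigma$ and $x$.

The map $\nu\mapsto\kappa_m(\nu|_\Gamma,\nu|_\Gamma)$ is bounded and setwise continuous. So (3.8), Lemma 3.4, Varadhan's upper bound and (3.10) give

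$$\limsup_{N\to\infty}\frac1N\log\int\Psi\,d\mathbb M_N\le-c+Cm^{-1/2}.$$

Let $m\to\infty$. The ball of radius $\eta'$ about $\mu$ then has mass at most $e^{-N(c-\theta\eta')+o(N)}$. This proves the local bound, and hence the upper bound.

Finally, the local bound and the lower bound together imply that $J$ is lower semicontinuous. Since $J\ge I$, its level sets are compact. This finishes the proof of Theorem 1.1. ∎

## 4. Proof of Theorem 1.3

### 4.1 Outline and notation

The constant $M$ in Lemma 3.1 would now grow exponentially in $\alpha=\alpha_N$. We therefore cut time into slices so short that the interaction within each slice is weak. We prove the principle with rate function $J_\infty$ for $e^{\beta\alpha N/2}\mathbb M_N^{\rm per}$. Since $\inf J_\infty=0$, both assertions follow.

In this section $\mathbb M_N^0$ and $f^T$ refer to the torus. Lemma 3.4 holds with the same proof, and $I(\mu)=H(\mu|\mathbb W)$ for incompressible $\mu$. We use the Lévy–Prokhorov metric on path measures. Put $c=\operatorname{Cap}(v_N)=\alpha/N$.

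We use an integer $n\ge\alpha$, namely $\lceil N^{\varepsilon_d}\rceil$ for the lower bound and $\lceil\alpha\rceil$ for the upper bound. The number $m$ of slices is a power of $n$ whose exponent depends only on $d$. Put $h=\beta/m$.

A quantity is *negligible* if it is $O(n^CN^{-1/C})$ with $C=C(d)$. In the upper bound we also allow $O(n^Cr_N)$. Only finitely many such quantities occur, so a small $\varepsilon_d$ makes them smaller than every negative power of $n$ that we need.

The $k$-th *step* of a path is its position at time $(k-1)h$ together with the displacement $\xi_k\in\mathbb R^d$ of its lift during the $k$-th slice. The *skeleton* consists of all steps of all paths. Given the skeleton, the pieces of the paths are independent Euclidean bridges under $\mathbb M^0_N$. Choose $D$ with $\mathbb W(|\xi_k|^2>hD)=n^{-40}$. Then $e^D\le n^{C(d)}$.

Let $\hat L_N$ be the empirical measure of the linearly interpolated paths. Gaussian tails give, for every $\varepsilon>0$ and large $N$,

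$$\mathbb M_N^0\big(\operatorname{dist}(L_N,\hat L_N)>\varepsilon\,\big|\,\text{skeleton}\big)\le2^N\big(Cme^{-\varepsilon^2/(Ch)}\big)^{\varepsilon N}\le e^{-n^2N}. \tag{4.1}$$

Summing over the periodic images of $v_N$ and using Lemma 2.1, we obtain

$$f^{[0,h]}(\omega,\mathbb W)\le V_h(\omega),\qquad\mathbb E_0V_h=hc\,(1+\text{negligible}),\qquad\|V_h\|_2\le2hc. \tag{4.2}$$

The periodisation of $U_1$ lies in $L^{1+1/d}(\mathbb T)$. So, by Lemma 2.1(ii), the torus analogue $\bar w$ of $w_h$ satisfies

$$\|\bar w\|_2^2\le Cc^{1+1/d}. \tag{4.3}$$

### 4.2 The lower bound

The next lemma uses Markovian projection in the spirit of [G86].

**Lemma 4.1.** *If $J_\infty(\mu)<\infty$, then $\mu$ is a weak limit of incompressible measures $a\mathbb W$ such that $H(a\mathbb W|\mathbb W)\le H(\mu|\mathbb W)$, $\inf a>0$, and $a\in L^p(\mathbb W)$ for all $p<\infty$.*

**Proof.** Under $\mu$, the path is a Brownian motion with an adapted drift $b$, and $\frac14E\int_0^\beta|b_t|^2dt=H(\mu|\mathbb W)$ [F88]. Fix times $0=s_0<\dots<s_q=\beta$ and a partition of $\mathbb T$ into cubes. Let $\chi_k$ be the list of the cubes containing $\omega_{s_0},\dots,\omega_{s_k}$. Let $X$ be $\omega$ shifted by an independent vector with density $\bar p_\varepsilon$.

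For $t\in[s_k,s_{k+1}]$ and a list $\chi$ of positive probability, put

$$\rho(t,\chi,x)=E[\bar p_\varepsilon(x-\omega_t);\chi_k=\chi],\qquad
\hat b(t,\chi,x)=\frac{E[b_t\,\bar p_\varepsilon(x-\omega_t);\chi_k=\chi]}{\rho(t,\chi,x)}.$$

Then $\rho$ is the joint density of $(\chi_k,X_t)$, and $\partial_t\rho=\Delta\rho-\operatorname{div}(\hat b\rho)$. Moreover $\|\hat b(t,\chi,\cdot)\|_{C^2}\le CE|b_t|$.

Construct a process $\hat X$ with uniform starting point as follows. At time $s_k$, draw $\hat\chi_k$ from the law of $\chi_k$ given $(\chi_{k-1},X_{s_k})=(\hat\chi_{k-1},\hat X_{s_k})$. Then run the diffusion with drift $\hat b(t,\hat\chi_k,\cdot)$ until time $s_{k+1}$. By uniqueness for the Fokker–Planck equation, $(\hat\chi_k,\hat X_t)$ has the law of $(\chi_k,X_t)$. In particular, the law of $\hat X$ is incompressible.

By Girsanov's theorem and Jensen's inequality, its entropy is at most $H(\mu|\mathbb W)$. Its density is in every $L^p$, because $\int|\hat b|^2dt$ is bounded.

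As $\varepsilon$ and the cubes shrink, the law of $(\hat X_{s_k})_k$ tends to that of $(\omega_{s_k})_k$. Indeed, $\hat\chi_q$ has the law of $\chi_q$, and $\hat X_{s_k}$ is close to the corresponding cube with high probability. The entropy bound gives tightness. Refine the times, and mix with a small multiple of $\mathbb W$. ∎

Fix such a measure $\mu=a\mathbb W$ and $\varepsilon>0$. Take $m=n^{26}$ and $K=n^5$. Let $a^h$ be the conditional expectation of $a$ given all steps, and let $a_k$ be its conditional expectation given the $k$-th step. By incompressibility, the $a_k-1$ are martingale differences under $\mathbb W$. Bessel's inequality gives

$$\sum_k\|a_k-1\|_2^2\le\|a\|_2^2. \tag{4.4}$$

*Step 1: independent loops.* Consider the free measure of a single cycle of length $\ell\in\{n,n+1\}$. Tilt it by $\prod_{i\le\ell}a^h(\omega^i)$ and normalise. We call the result a *loop*.

The Lebesgue density $\pi$ of $\mu_{0,\beta}$ is doubly stochastic, bounded away from zero and in every $L^p$. Thus $\|\pi^k-1\|_2\le Ce^{-k/C}$ and $\|\pi^k\|_p\le\|\pi\|_p$. Hence the normalising constant of a loop tends to one. Each of its paths has a law within $Ce^{-n/C}$ of $a^h\mathbb W$ in total variation. These errors are smaller than every power of $1/N$, and we omit them below. By Hölder's inequality, the positions of two different paths of one loop at a common time have a joint density that is bounded in $L^2(\mathbb T^2)$.

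Write $N=q_1n+q_2(n+1)$ and put $q=\lceil N/n^3\rceil$. Sample independently $q_1+q$ loops of length $n$ and $q_2+q$ loops of length $n+1$. They contain $N(1+O(n^{-2}))$ paths.

*Step 2: a good skeleton.* Call the $k$-th step of a path *tame* if $a_k\le K$ and $|\xi_k|^2\le hD$. By (4.4), a path has a step that is not tame with probability at most $C/K+mKn^{-40}=O(n^{-5})$.

Let $F_{ij}^k$ be the conditional expectation of $f^{[(k-1)h,kh]}(\omega^i,\omega^j)$ given the skeleton if both steps are tame. Otherwise put $F^k_{ij}=0$. Each half of a tame bridge has density at most $Ce^{D/4}$ with respect to Brownian motion started at its endpoint. If $z,z'$ are the differences of the two paths at the ends of the slice, then

$$F^k_{ij}\le n^{C(d)}(\bar w(z)+\bar w(z')).$$

By (4.3), $EF_{ij}^k$ is negligible for $i,j$ in the same loop. For $i,j$ in different loops, $NE(F_{ij}^k)^2$ is negligible, and (4.2) gives

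$$EF^k_{ij}\le\mathbb E_0V_h+2K\|a_k-1\|_2\|V_h\|_2 .$$

Using (4.4), we see that $\Sigma=\sum_k\sum_{i<j}F_{ij}^k$ has mean at most $\frac12\beta\alpha N(1+O(n^{-2}))$. By Markov's inequality, with probability at least $\frac12n^{-3/2}$,

$$\Sigma\le\tfrac12\beta\alpha N+O(Nn^{-1/2}). \tag{4.5}$$

Consider a row sum $\sum_{j\ne i}F^k_{ij}$. The part coming from the loop of $i$ has negligible mean. By independence and (4.2), the rest has second moment at most $CK^3(\alpha h)^2$ plus a negligible term.

Call a loop *bad* if one of its steps is not tame or has row sum greater than $n^{-2}$. This has probability

$$O\big(n^{-4}+nm\cdot n^4K^3\alpha^2h^2\big)=O(n^{-4}).$$

So the probability that more than $q$ loops are bad is $O(n^{-2})$.

By Chebyshev's inequality, outside an event of probability $O(n/N)$ two further properties hold. The average of $\log a^h$ over the paths is at most $H(\mu|\mathbb W)+\varepsilon/2$, and the interpolated empirical measure is within $\varepsilon/2$ of $\mu$. Thus all the good events, including (4.5), occur together with probability at least $\frac14n^{-3/2}$.

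Delete $q$ loops of each length, including all bad ones. There are $e^{o(N)}$ possible choices, and $\log a^h$ is bounded below. We conclude that $q_1+q_2$ independent loops have, with probability $e^{-o(N)}$, a skeleton with the following properties:

- all steps are tame and all row sums are at most $n^{-2}$;
- the bound (4.5) holds;
- $\operatorname{dist}(\hat L_N,\mu)\le\varepsilon$ and $\sum_i\log a^h(\omega^i)\le N(H(\mu|\mathbb W)+\varepsilon)$.

*Step 3: conclusion.* A uniform permutation has this cycle type with probability at least $N^{-q_1-q_2}=e^{-o(N)}$. Undoing the tilt, we find that such skeletons have $\mathbb M_N^0$-mass at least $e^{-N(H(\mu|\mathbb W)+\varepsilon)-o(N)}$.

Given such a skeleton, apply (5.1) in each slice. The interaction weight has conditional expectation at least

$$e^{-(1+Cn^{-2})\Sigma}\ge e^{-\beta\alpha N/2-o(N)}.$$

By (4.1), this remains true after restriction to $\{\operatorname{dist}(L_N,\mu)\le2\varepsilon\}$. Together with Lemma 4.1, this proves the lower bound. ∎

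### 4.3 The upper bound

Now take $K=n^{5+3d}$. Choose an integer $b=b(d)$ with $n^{2d+1}e^{D/4}K\le n^b$, and put $m=n^{3b+3}$. Partition $\mathbb T$ into equal cubes of side comparable to $\sqrt h$.

*Discard* a step if $|\xi_k|^2>hD$, or if it starts in a cube where the empirical density of the $N$ particles at that time exceeds $K$. We first show that

$$\mathbb M_N^0(\text{more than }2Nm/n^2\text{ steps are discarded})\le e^{-n^2N}. \tag{4.6}$$

In each slice, the crowded cubes form a set $A_k$ of volume at most $1/K$. There are at most $2^N$ possible sequences $(A_k)$, so we may fix one. Omit the last $m/n^3$ slices. For a path, let $mX$ be the number of remaining $k$ such that $|\xi_k|^2>hD$ or the step starts in $A_k$.

Under Brownian motion, at any grid time the expected remaining contribution to $X$ is at most

$$\frac2m+n^{-40}+\frac1m\sum_{j=1}^m\min\{1,\|\bar p_{jh}\|_\infty/K\}\le Cn^{-5}.$$

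By (5.3), $\mathbb E_xe^{n^5X/(2C)}\le2$. Up to time $\beta(1-n^{-3})$, a bridge with its weight $\bar p_\beta$ is bounded by $Cn^{3d/2}\mathbb P_x$. Exponential Chebyshev proves (4.6).

Fix a skeleton outside the event in (4.6). Retain only the interactions between steps that were kept. Remove time intervals of length $h/n^2$ at both ends of each slice, and call the remaining interval $T_k'$.

On $T'_k$, a kept bridge starting from $x_j$ has law at most $n^de^{D/4}$ times that of Brownian motion with initial density $\bar p_{h/n^2}(x_j,\cdot)$. The sum of these initial densities is at most $CKNn^d$. Hence the sum of the laws of all kept pieces is at most $n^bN\,\mathbb W$ on $T_k'$. By (4.2), the quantities in (5.2) for slice $k$ satisfy

$$\delta_k\le2n^{2b}\alpha h\le1,\qquad\sum_k\Delta_k\le4mn^{3b}N(\alpha h)^2=O(N/n). \tag{4.7}$$

It remains to bound the means $s_k$ from below. Let $b_t^i$ be the density on $\mathbb T$ of the $i$-th bridge. For a kept pair, retain only the periodic image of $v_N$ nearest to the difference of the starting points. Lemma 2.1(i) gives

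$$Ef^{T_k'}(\omega^i,\omega^j)\ge c\Big(\int_{T_k'}\langle b_t^i,b_t^j\rangle\,dt-O\big(n^{C(d)}(c^{1/(d+1)}+r_N+e^{-1/(Ch)})\big)\Big).$$

The three errors come from that lemma, from replacing $\gamma_{v_N}$ by $c\delta_0$, and from the other periodic images.

Put $\rho_t=\frac1N\sum_{i\text{ kept}}b^i_t$. The diagonal terms in $\|\rho_t\|_2^2$ are negligible, so

$$\sum_ks_k\ge\frac{\alpha N}2\sum_k\int_{T_k'}\|\rho_t\|_2^2\,dt-o(N).$$

Let $\psi$ be continuous on $[0,\beta]\times\mathbb T$ with $\int\psi_t\,dx=0$ for all $t$. Write $\psi[\mu]=\int_0^\beta\langle\mu_t,\psi_t\rangle dt$. Expanding $\|\rho_t-1-\psi_t/\alpha\|_2^2\ge0$ gives

$$\frac\alpha2\|\rho_t\|_2^2\ge\alpha\int\rho_t\,dx-\frac\alpha2+\langle\rho_t,\psi_t\rangle-\frac{\|\psi_t\|_2^2}{2\alpha}.$$

The discarded steps and removed times have relative weight $O(n^{-2})=o(1/\alpha)$. Each $b_t^i$ is centred on the interpolated path and has variance $O(h)$. Therefore

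$$\sum_ks_k\ge N\big(\tfrac12\beta\alpha+\psi[\hat L_N]-o(1)\big).$$

By (5.2) and (4.7), the conditional interaction weight is at most $\exp\{-\frac12\beta\alpha N-N\psi[\hat L_N]+o(N)\}$.

Use (4.1) to pass between $L_N$ and $\hat L_N$. The errors in (4.1) and (4.6) remain superexponentially small after multiplication by $e^{\beta\alpha N/2}$. Lemma 3.4 and Varadhan's upper bound now give, for every weakly closed $F$,

$$\limsup_{N\to\infty}\frac1N\log\big(e^{\beta\alpha N/2}\mathbb M_N^{\rm per}(L_N\in F)\big)\le-\inf_{\mu\in F}\big(I(\mu)+\psi[\mu]\big). \tag{4.8}$$

Finally, $J_\infty=\sup_\psi(I+\psi[\cdot])$. Let $L<\inf_FJ_\infty$. Cover the compact set $F\cap\{I\le L\}$ by finitely many open balls, on the closure of each of which $I+\psi[\cdot]>L$ for some $\psi$. Apply (4.8) to these closures, and with $\psi=0$ to the rest of $F$. This proves the upper bound and Theorem 1.3. ∎

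## 5. Appendix: three inequalities

Let $X_1,\dots,X_N$ be independent, and let $f_{ij}=f_{ji}\in[0,1]$ be a function of $(X_i,X_j)$. Put

$$s=\sum_{i<j}Ef_{ij},\qquad\delta=\max_i\sum_{j\ne i}Ef_{ij},\qquad\Delta=\sum_iE\Big(\sum_{j\ne i}E[f_{ij}|X_i]\Big)^2.$$

Then, with an absolute constant $C$,

$$E\prod_{i<j}(1-f_{ij})\ge e^{-(1+C\delta)s}\qquad\text{if }\delta\le1/16, \tag{5.1}$$

$$E\prod_{i<j}(1-f_{ij})\le\exp\{-s+\Delta e^{4\delta}\}. \tag{5.2}$$

To see this, take independent uniform variables $\eta_{ij}$ on $[0,1]$. The left side is the probability that none of the events $\{\eta_{ij}\le f_{ij}\}$ occurs. Inequality (5.1) is the asymmetric form of the local lemma [EL75], with weights $(1+8\delta)Ef_{ij}$. Inequality (5.2) is Suen's inequality in the form of [J98, Theorem 2].

We also used the discrete form of Khas'minskii's lemma. If $Y_k\ge0$ is adapted and $E[\sum_{l\ge k}Y_l\,|\,\mathcal F_k]\le\eta$ for all $k$, then expanding powers gives $E(\sum_kY_k)^p\le p!\,\eta^p$. Hence

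$$E\exp\Big\{\frac1{2\eta}\sum_kY_k\Big\}\le2. \tag{5.3}$$
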